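\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uL}{\underline{L}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Uniform Lipschitz and Pressure Estimates for Planar Non-Newtonian Stokes Systems in Homogenization Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study the Dirichlet problem in a planar $C^{1,\tau}$ domain for Stokes systems of power-law type with rapidly oscillating periodic coefficients. For every exponent $1<p<\infty$ we bound the velocity gradient and the pressure in $L^\infty$, up to the boundary and uniformly in the period. The constitutive law may be degenerate or singular and need not have a potential, and nothing is assumed about the correctors or the homogenized law. The same result holds for planar monotone elliptic systems, for which it is false in higher dimensions. The main new ingredient is a hole-filling inequality that uses no ellipticity ratio. It shows that solutions of the homogenized system are $C^1$ up to a flat boundary, with modulus of continuity $\exp(-c\sqrt{\log(1/r)})$.
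\end{abstract}

\section{Introduction and main results}

For linear Stokes systems with periodic coefficients, S. Gu and Z. Shen \cite{GS} proved uniform interior Lipschitz estimates. S. Gu and Q. Xu \cite{GX} then obtained the optimal boundary estimates: the velocity gradient and the pressure are bounded independently of the period. Both proofs borrow regularity from a homogenized system with constant elliptic coefficients. For a mixture of power-law fluids the homogenized system is nonlinear, and there is no control on its ellipticity ratio. The purpose of this paper is to show that in two dimensions the optimal estimates hold nevertheless.

Let $\Omega\subset\R^2$ be a bounded domain. We consider
\begin{equation*}
(\mathrm{D}_\eps)\left\{
\begin{aligned}
-\dv A(x/\eps,\D u_\eps)+\nabla\pi_\eps&=F &\quad&\text{in }\Omega,\\
\dv u_\eps&=\dv g &&\text{in }\Omega,\\
u_\eps&=g &&\text{on }\partial\Omega .
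\end{aligned}\right.
\end{equation*}
Here $g$ is a vector field on $\overline\Omega$ which carries both the boundary values and the divergence. Either $\D u=\nabla u$ and $\M=\R^{2\times2}$, or $\D u$ is the symmetric part of $\nabla u$ and $\M$ is the space of symmetric matrices. The map $A:\R^2\times\M\to\M$ is measurable in its first variable, and $A(y,0)=0$. For some $1<p<\infty$, $\mu>0$ and $\delta\ge0$ it satisfies the ellipticity condition
\begin{equation}\label{a:1}
\begin{aligned}
\big(A(y,\xi)-A(y,\xi')\big):(\xi-\xi')&\ge\mu(\delta+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|A(y,\xi)-A(y,\xi')|&\le\mu^{-1}(\delta+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|,
\end{aligned}
\end{equation}
and the periodicity condition
\begin{equation}\label{a:2}
A(y+z,\xi)=A(y,\xi)\qquad\text{for }z\in\mathbb{Z}^2 .
\end{equation}
For estimates below the scale $\eps$ we also use the smoothness condition
\begin{equation}\label{a:3}
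|A(y,\xi)-A(y',\xi)|\le\kappa|y-y'|^\tau(\delta+|\xi|)^{p-1},\qquad\tau\in(0,1).
\end{equation}
The model case is $A(y,\xi)=a(y)|\xi|^{p-2}\xi$, with $a$ periodic and bounded between two positive constants. For $F\in L^q(\Omega)$ with $q>2$ and $g\in C^{1,\tau}(\overline\Omega)$, we write
\[
K=\delta+\|g\|_{C^{1,\tau}(\overline\Omega)}+\|F\|_{L^q(\Omega)}^{1/(p-1)} .
\]
We denote by $(f)_U$ the mean of $f$ over $U$, and put $\|f\|_{\uL^s(U)}=(|f|^s)_U^{1/s}$ and $p'=p/(p-1)$.

Our main result is as follows.

\begin{thm}\label{thm:1}
Let $\Omega\subset\R^2$ be a bounded $C^{1,\tau}$ domain, and let $A$ satisfy \eqref{a:1}--\eqref{a:3} with any $1<p<\infty$ and $\delta\ge0$. Let $(u_\eps,\pi_\eps)\in W^{1,p}(\Omega;\R^2)\times L^{p'}(\Omega)$ be a weak solution of $(\mathrm{D}_\eps)$. Then
\begin{equation}\label{pri:1}
\|\nabla u_\eps\|_{L^\infty(\Omega)}+\|\pi_\eps-(\pi_\eps)_\Omega\|_{L^\infty(\Omega)}^{1/(p-1)}\le CK,
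\end{equation}
where $C$ depends only on $p,q,\mu,\kappa,\tau$ and $\Omega$.
\end{thm}

Theorem \ref{thm:1}, and Theorems \ref{thm:2} and \ref{thm:3} below, also hold for elliptic systems $-\dv A(x/\eps,\nabla u_\eps)=F$ with any number $m$ of components. One takes $\M=\R^{m\times2}$ and deletes the pressure and the divergence constraints from the statements and the proofs. In this class the restriction to the plane is necessary. V. \v{S}ver\'ak and X. Yan \cite{SY} constructed a non-Lipschitz minimizer in $\R^3$ of a smooth uniformly convex functional with bounded second derivatives. So in dimension three and higher the estimate fails even for $p=2$ and $A$ independent of $y$. We make no claim about the particular law $a(y)|\xi|^{p-2}\xi$ in dimension three.

We recall the earlier work. Uniform Lipschitz estimates for linear elliptic systems are due to M. Avellaneda and F. Lin \cite{AL}. The approach through convergence rates, which is the one used in \cite{GX}, was introduced by S. Armstrong and C. Smart \cite{AS} and developed in \cite{AM,ASh,Sh}. It applies to scalar nonlinear equations with quadratic growth; see also L. Wang, Q. Xu and P. Zhao \cite{WXZ1}, whose argument rests on the De Giorgi--Nash--Moser theorem. For $p\ne2$ the central difficulty is that \eqref{a:1} is not stable under homogenization; see the discussion by N. Clozeau and A. Gloria \cite{CG}. Convergence rates and large-scale H\"older estimates for $p$-Laplace type equations were studied in \cite{WXZ2}. The closest work is that of L. Koch and M. Sch\"affner \cite{KS}. For scalar equations they prove uniform interior Calder\'on--Zygmund estimates, and Lipschitz estimates in the non-degenerate case $\delta>0$. Qualitative homogenization of non-Newtonian flows is treated in \cite{BKK}.

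For planar flows without oscillation, P. Kaplick\'y, J. M\'alek and J. Star\'a \cite{KMS} obtained $C^{1,\alpha}$ solutions up to the boundary for potential laws with $\delta>0$ and $p>3/2$. L. Diening, P. Kaplick\'y and S. Schwarzacher \cite{DKS} proved interior estimates which allow $\delta=0$. These results rely on \eqref{a:1} and so do not apply to the homogenized system. We know of no earlier uniform Lipschitz estimate, even in the interior, for a degenerate or singular \emph{system} with oscillating coefficients.

Theorem \ref{thm:1} follows from a local estimate which needs no smoothness at large scales. For $x_0\in\overline\Omega$ put $\Omega_r=\Omega\cap B(x_0,r)$. The radius $R_0=R_0(\Omega)$ is fixed in Subsection \ref{sub:notation}.

\begin{thm}[Local estimates]\label{thm:2}
Let $\Omega\subset\R^2$ be a bounded $C^{1,\tau}$ domain, let $A$ satisfy \eqref{a:1} and \eqref{a:2}, and let $R\le R_0$. Suppose that $(u_\eps,\pi_\eps)\in W^{1,p}\times L^{p'}$ solves the two equations of $(\mathrm{D}_\eps)$ in $\Omega_R$, and that $u_\eps=g$ on $\partial\Omega\cap B(x_0,R)$. Then, for $\eps\le r\le R$,
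\begin{equation}\label{pri:2}
\|\nabla u_\eps\|_{\uL^p(\Omega_r)}+\big|(\pi_\eps)_{\Omega_r}-(\pi_\eps)_{\Omega_R}\big|^{1/(p-1)}
\le C\Big\{\|\nabla u_\eps\|_{\uL^p(\Omega_R)}+K\Big\},
\end{equation}
where $C$ depends only on $p,q,\mu,\tau$ and $\Omega$. If \eqref{a:3} also holds, then \eqref{pri:2} is valid for all $0<r\le R$, with $C$ depending also on $\kappa$.
\end{thm}

The key to the proof is a regularity theorem for the homogenized law $\hA$, which is defined in Subsection \ref{sub:corr}. Let $Q_r=(-r,r)^2$, and for $a\in[0,\infty]$ let
\[
D_r=Q_r\cap\{x_2>-a\}.
\]
Given $\xi_0\in\M$, we call $(v,\sigma)\in W^{1,p}(D_r)\times L^{p'}(D_r)$ a \emph{homogenized flow} in $D_r$ if
\begin{equation}\label{pde:hom}
\sigma=\hA(\xi_0+\D v)-\pi I\ \text{ for some function }\pi,\qquad \dv\sigma=0,\qquad \dv v=0,
\end{equation}
and $v=0$ on $Q_r\cap\{x_2=-a\}$. The matrix $\xi_0$ accounts for affine boundary data.

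\begin{thm}[Regularity of homogenized flows]\label{thm:3}
Let $A$ satisfy \eqref{a:1} and \eqref{a:2}. Let $(v,\sigma)$ be a homogenized flow in $D_1$, and put $M=\delta+|\xi_0|+\|\nabla v\|_{\uL^p(D_1)}$. Then $\nabla v$ and $\sigma$ are continuous on $\overline{D_{1/2}}$, and for $x,x'\in\overline{D_{1/2}}$,
\[
|\nabla v(x)|\le CM,\qquad
\frac{|\nabla v(x)-\nabla v(x')|}{M}+\frac{|\sigma(x)-\sigma(x')|}{M^{p-1}}\le C\omega(|x-x'|).
\]
Here $\omega(t)=\exp\big(-c\sqrt{\log_+(1/t)}\big)$, and $c,C>0$ depend only on $p$ and $\mu$.
\end{thm}

We now outline the argument. Although $\hA$ loses \eqref{a:1}, it keeps a metric structure. The correctors define a map $\V$ from $\M$ into a Hilbert space such that
\[
\big(\hA(\xi)-\hA(\xi')\big):(\xi-\xi')\approx\|\V(\xi)-\V(\xi')\|^2 .
\]
Put $U=\V(\xi_0+\D v)$ and $E(r)=\int_{D_r}\|\partial_1U\|^2$. In the plane this energy is scale invariant. The classical hole-filling argument of K.-O. Widman \cite{W} bounds $E(r)$ by the energy in an annulus, but its constant is the ellipticity ratio.

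We compare difference quotients with two different steps instead. The energy of the difference quotient with step $h$ equals a flux across an annulus. This flux pairs the stress with the velocity gradient, and their fractional regularities add up to more than one. As in the theory of Young's integral, the flux is therefore H\"older continuous at $h=0$. On the other hand, a difference quotient with step $h=\sqrt\rho$ hardly sees the energy inside $D_\rho$. These two facts give
\begin{equation}\label{f:idea}
E(\rho)\le C\big\{E(1/2)-E(\rho)\big\}+C\rho^\gamma ,
\end{equation}
with $C$ independent of $\rho$. Only tangential differences are used, so \eqref{f:idea} holds at the boundary too.

The resulting modulus $\omega$ is weaker than any power, and the usual Campanato iteration does not apply. We iterate instead along a sequence of scales whose logarithms form geometric progressions. The same iteration controls the pressure. In contrast with the argument of \cite{GX}, any positive rate of convergence is enough for this purpose.

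Section 2 collects notation, the properties of correctors and some classical estimates. Theorem \ref{thm:3} is proved in Section 3. Section 4 gives the convergence rate, and Theorems \ref{thm:1} and \ref{thm:2} are proved in Section 5.

\section{Preliminaries}

\subsection{Notation}\label{sub:notation}

The constants $c,C$ and the exponent $\gamma\in(0,1)$ may change from line to line. They never depend on $\eps$, $\delta$ or $a$. We write $X\approx X'$ if $cX\le X'\le CX$. A vector field is solenoidal if its divergence vanishes.

Fix $R_0\le1$ so that, for $x_0\in\overline\Omega$ and $r\le R_0$, the set $\Omega_r$ is either a ball or the part of a ball above a graph of slope at most $1/100$. Then $\Omega_r$ is star-shaped with respect to a ball of radius $r/4$.

We will translate and rotate coordinates. We therefore allow the period lattice $\Gamma$ to be any rotated copy of $\mathbb{Z}^2$, and denote its unit cell by $Y$. We also use the scaling
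\begin{equation}\label{scale}
u\mapsto\frac{u(r\,\cdot)}{rM},\qquad \pi\mapsto\frac{\pi(r\,\cdot)}{M^{p-1}},\qquad A(y,\xi)\mapsto\frac{A(y,M\xi)}{M^{p-1}} .
\end{equation}
It replaces $\eps$ by $\eps/r$ and $\delta$ by $\delta/M$, and it preserves $\mu$ and $\kappa$. Condition \eqref{a:3} is used only for $|y-y'|\le1$. After decreasing $\tau$, we may thus assume that $\tau\le1-2/q$.

\subsection{Correctors and their properties}\label{sub:corr}

Let $V(\xi)=(\delta+|\xi|)^{(p-2)/2}\xi$. It is well known (see \cite{DE}) that
\begin{equation}\label{V}
|V(\xi)-V(\xi')|^2\approx(\delta+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2\approx\big(A(y,\xi)-A(y,\xi')\big):(\xi-\xi').
\end{equation}
Set
\[
\alpha=\min\{1,2/p\},\qquad\beta=\min\{1,2/p'\}.
\]
One of these two numbers equals $1$, so that $\alpha+\beta>1$.

\begin{lemma}\label{lem:holder}
Let $e,e'$ be $\M$-valued functions and $y$ an $\R^2$-valued function on a measure space. Suppose that $\|\delta+|e|+|e'|\|_{L^p}\le C_0$. Then, with $C$ depending also on $C_0$,
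\[
\|e-e'\|_{L^p}\le C\|V(e)-V(e')\|_{L^2}^\alpha,\qquad
\|A(y,e)-A(y,e')\|_{L^{p'}}\le C\|V(e)-V(e')\|_{L^2}^\beta .
\]
\end{lemma}

\begin{proof}
Put $n=\delta+|e|+|e'|$ and $d=|V(e)-V(e')|$, so that $d\le Cn^{p/2}$. By \eqref{a:1} and \eqref{V}, we have $|e-e'|\le Cn^{1-p/2}d$ and $|A(y,e)-A(y,e')|\le Cn^{p/2-1}d$. Hence
\[
|e-e'|^p\le C(n^p)^{1-\alpha p/2}(d^2)^{\alpha p/2},\qquad
|A(y,e)-A(y,e')|^{p'}\le C(n^p)^{1-\beta p'/2}(d^2)^{\beta p'/2}.
\]
Since $\alpha p/2\le1$ and $\beta p'/2\le1$, H\"older's inequality applies.
\end{proof}

Let $\xi\in\M$. By the Browder--Minty theorem there is a unique solenoidal $\chi_\xi\in W^{1,p}_{\rm per}(Y;\R^2)$ of mean zero, and a $q_\xi\in L^{p'}_{\rm per}(Y)$ of mean zero, such that
\[
\dv\sigma_\xi=0,\qquad\text{where}\quad \sigma_\xi=A(y,\Phi_\xi)-q_\xi I,\quad\Phi_\xi=\xi+\D\chi_\xi .
\]
We define
\[
\hA(\xi)=\int_YA(y,\Phi_\xi)\,dy,\qquad \V(\xi)=V(\Phi_\xi)\in H:=L^2(Y;\M).
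\]
If $A$ does not depend on $y$, then $\chi_\xi=0$ and $\hA=A$.

\begin{lemma}\label{lem:hom}
We have $\hA(\xi):\xi\ge c|\xi|^p-C\delta^p$ and
\begin{gather}
\|\chi_\xi\|_{W^{1,p}(Y)}^p+\|\sigma_\xi\|_{L^{p'}(Y)}^{p'}+|\hA(\xi)|^{p'}+\|\V(\xi)\|_H^2\le C(\delta+|\xi|)^p,\label{h:1}\\
\big(\hA(\xi)-\hA(\xi')\big):(\xi-\xi')\approx\|\V(\xi)-\V(\xi')\|_H^2 .\label{h:2}
\end{gather}
The maps $\hA$ and $\V$ are continuous. For $e,e'$ as in Lemma \ref{lem:holder},
\begin{equation}\label{h:3}
\|e-e'\|_{L^p}\le C\|\V(e)-\V(e')\|_{L^2}^\alpha,\qquad
\|\hA(e)-\hA(e')\|_{L^{p'}}\le C\|\V(e)-\V(e')\|_{L^2}^\beta .
\end{equation}
\end{lemma}

\begin{proof}
Testing the cell problem with $\chi_\xi$ gives $\int_YA(y,\Phi_\xi):\Phi_\xi=\hA(\xi):\xi$. This yields the lower bound and $\|\Phi_\xi\|_{L^p}\le C(\delta+|\xi|)$. Then \eqref{h:1} follows from the Korn and Ne\v{c}as inequalities on the torus.

Testing with $\chi_\xi-\chi_{\xi'}$ shows that the left side of \eqref{h:2} equals
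\[
\int_Y\big(A(y,\Phi_\xi)-A(y,\Phi_{\xi'})\big):(\Phi_\xi-\Phi_{\xi'})\,dy ,
\]
so \eqref{h:2} follows from \eqref{V}. To obtain \eqref{h:3}, apply Lemma \ref{lem:holder} to $\Phi_e$ and $\Phi_{e'}$ on the product of the measure space with $Y$, and use Jensen's inequality in $y$. Continuity follows from \eqref{h:1}--\eqref{h:3}.
\end{proof}

\subsection{Classical estimates}

Let $U$ be a bounded Lipschitz domain and $1<s<\infty$. We use Korn's inequalities
\[
\|\nabla v-(\nabla v)_U\|_{L^s(U)}\le C\|\D v-(\D v)_U\|_{L^s(U)},\qquad
\|\nabla v\|_{L^s(U)}\le C\|\D v\|_{L^s(U)}\quad\text{if }v\in W^{1,s}_0(U),
\]
and the Ne\v{c}as inequality
\[
\|\pi-(\pi)_U\|_{L^s(U)}\le C\|f-(f)_U\|_{L^s(U)}\qquad\text{if }\dv(f-\pi I)=0\text{ in }U .
\]
The constants are uniform among domains that are star-shaped with respect to a ball of radius comparable to their diameter; see \cite{DRS}. On the left sides, the mean may be replaced by the integral against a bounded weight of total mass one.

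Let $(u_\eps,\pi_\eps)$ be as in Theorem \ref{thm:2}. Using the gradient of the Newtonian potential of $F1_\Omega$, we find a matrix field $f$ such that
\[
\dv f=-F\ \text{ in }\Omega,\qquad |f(x)|\le CK^{p-1}|x-x_0|^\tau\ \text{ in }B(x_0,R_0).
\]
Put $w=u_\eps-g$, and extend it by zero outside $\Omega$. Then $w$ is solenoidal in $B(x_0,R)$, and
\begin{equation}\label{pde:T}
\dv T=0\ \text{ in }\Omega_R,\qquad\text{where}\quad T=A(x/\eps,\D g+\D w)-\pi_\eps I-f .
\end{equation}

\begin{lemma}[Caccioppoli and Meyers estimates]\label{lem:cacc}
Write $B_r=B(x_0,r)$. Let $w\in W^{1,p}(B_{2r})$ be solenoidal, vanish outside $\Omega$, and satisfy \eqref{pde:T} in $\Omega_{2r}$. Suppose that $\delta+|\nabla g|+|f|^{1/(p-1)}\le k$ in $\Omega_{2r}$. Then
\begin{equation}\label{cacc}
\|\nabla w\|_{\uL^p(B_r)}\le C\big\{k+r^{-1}\|w-w_0\|_{\uL^p(B_{2r})}\big\},
\end{equation}
where $w_0=0$, or $w_0$ is any constant vector if $B_{2r}\subset\Omega$. Moreover, for some $p_1>p$,
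\begin{equation}\label{meyers}
\|\nabla w\|_{\uL^{p_1}(B_{3r/2})}\le C\big\{k+\|\nabla w\|_{\uL^p(B_{2r})}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r\le s<t\le2r$. Take a cut-off function $\varphi$ supported in $B_t$, with $\varphi=1$ on $B_s$ and $|\nabla\varphi|\le C/(t-s)$. Normalize $(\pi_\eps)_{\Omega_t}=0$. By the Ne\v{c}as inequality, $\|T\|_{L^{p'}(\Omega_t)}\le C\|k+|\nabla w|\|_{L^p(B_t)}^{p-1}$. Test \eqref{pde:T} with $\varphi(w-w_0)$. The pressure drops out of $\varphi T:\nabla w$. Korn's inequality for $\varphi(w-w_0)$ and Young's inequality then give
\[
\int_{B_s}|\nabla w|^p\le\frac12\int_{B_t}|\nabla w|^p+\frac{C}{(t-s)^p}\int_{B_{2r}}|w-w_0|^p+Cr^2k^p .
\]
The standard iteration lemma yields \eqref{cacc}. Combined with the Sobolev--Poincar\'e inequality, \eqref{cacc} on smaller balls is a reverse H\"older inequality for $k+|\nabla w|$. Here we use that $w$ vanishes on a fixed portion of every ball centered on $\partial\Omega$. Gehring's lemma gives \eqref{meyers}; see \cite[Chapter V]{Gi}.
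\end{proof}

Finally we recall a consequence of Marchaud's inequality \cite[Chapter 2]{DL}. Let $k$ be continuous on an interval $J$, and let $\lambda\in(0,2)\setminus\{1\}$. Suppose that $|k|\le C_0$ and
\begin{equation}\label{march}
|k(t+h)-2k(t)+k(t-h)|\le C_0|h|^\lambda\qquad\text{whenever }t\pm h\in J .
\end{equation}
Then $k$ is bounded in $C^{0,\lambda}(J)$ if $\lambda<1$, and in $C^{1,\lambda-1}(J)$ if $\lambda>1$, by a constant depending only on $C_0$, $\lambda$ and $|J|$.

\section{Regularity of the homogenized system}

In this section we prove Theorem \ref{thm:3}. Let $(v,\sigma)$ be a homogenized flow in $D_1$. We write
\[
e=\xi_0+\D v,\qquad U=\V(e),\qquad M(r)=\delta+|\xi_0|+\|\nabla v\|_{\uL^p(D_r)},
\]
and $\Delta_hf(x)=f(x+he_1)-f(x)$, where $e_1,e_2$ is the standard basis. Since $\hA$ takes values in $\M$ and $\nabla v$ is trace free, \eqref{h:2} gives
\begin{equation}\label{mono}
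\big(\sigma(x)-\sigma(x')\big):\big(\nabla v(x)-\nabla v(x')\big)\approx\|U(x)-U(x')\|_H^2 .
\end{equation}

Suppose that $M(1)\le1$. We normalize the pressure so that $\|\sigma\|_{L^{p'}(D_1)}\le C$. For $1/4\le r<1$ and $|h|\le1-r$, apply \eqref{h:3} and the Korn and Ne\v{c}as inequalities to $(\Delta_hv,\Delta_h\sigma)$. This gives
\begin{equation}\label{KN}
\begin{aligned}
\|\Delta_h\nabla v-b_h\|_{L^p(D_r)}&\le C\|\Delta_hU\|_{L^2(D_r)}^\alpha,\\
\|\Delta_h\sigma-b_h'\|_{L^{p'}(D_r)}&\le C\|\Delta_hU\|_{L^2(D_r)}^\beta,
\end{aligned}
\qquad |b_h|+|b_h'|\le C|h| .
\end{equation}
Here $b_h$ and $b_h'$ are the means of $\Delta_h\nabla v$ and $\Delta_h\sigma$ against a fixed weight in $C_0^\infty(D_{1/4})$. They are $O(h)$ because the difference can be moved onto the weight.

For $0\le\varphi\in C_0^\infty(Q_r)$ and small $h>0$, set
\[
\mathcal I(h)=\int_{D_r}\varphi\,\Delta_h\sigma:\Delta_h\nabla v\,dx .
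\]
By \eqref{mono},
\begin{equation}\label{I}
\mathcal I(h)\approx\int_{D_r}\varphi\,\|\Delta_hU\|_H^2\,dx .
\end{equation}

\begin{lemma}\label{lem:flux}
Suppose that $M(1)\le1$. Then $\partial_1U\in L^2(D_{1/2};H)$, with norm at most $C$. Moreover, for a fixed $\varphi\in C_0^\infty(Q_{1/4})$ there is a number $\mathcal I_0$ such that
\begin{equation}\label{fluxcont}
|h^{-2}\mathcal I(h)-\mathcal I_0|\le Ch^\gamma\qquad\text{for }0<h\le c .
\end{equation}
\end{lemma}

\begin{proof}
The field $\varphi\Delta_hv$ belongs to $W^{1,p}_0(D_r)$. We use it to test $\dv\Delta_h\sigma=0$, and write $\Delta_hv=\int_0^h\partial_1v(\cdot+ze_1)\,dz$. This gives
\begin{equation}\label{flux}
\mathcal I(h)=-\int_{D_r}\Delta_h\sigma:(\Delta_hv\otimes\nabla\varphi)\,dx=-\int_0^h\big(k_z(h)-k_z(0)\big)\,dz ,
\end{equation}
where
\[
k_z(t)=\int_{D_1}\sigma(x+te_1):G_z(x)\,dx,\qquad G_z(x)=\partial_1v(x+ze_1)\otimes\nabla\varphi(x).
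\]
For small $z$ and $t$, the functions $k_z$ are continuous and uniformly bounded. A change of variables shows that
\begin{equation}\label{second}
k_z(t+h)-2k_z(t)+k_z(t-h)=-\int_{D_1}\Delta_h\sigma(x+te_1):\Delta_hG_z(x)\,dx .
\end{equation}

Suppose that for some $s\in(r,1)$ and $\theta\in[0,1]$ we know that
\begin{equation}\label{induct}
\|\Delta_hU\|_{L^2(D_s)}\le C|h|^\theta\qquad\text{for small }|h| .
\end{equation}
By \eqref{KN}, we have $\|\Delta_h\sigma\|_{L^{p'}(D_s)}\le C|h|^{\beta\theta}$ and $\|\Delta_hG_z\|_{L^p}\le C|h|^{\alpha\theta}$. So \eqref{second} is bounded by $C|h|^{\lambda\theta}$, where
\[
\lambda=\min\{\alpha+\beta,3/2\}>1 .
\]
Now use \eqref{march} on a small interval around $0$. If $\theta<1$, we get $|k_z(h)-k_z(0)|\le Ch^\theta$; for $\theta=0$ this is trivial. By \eqref{I} and \eqref{flux}, estimate \eqref{induct} then holds with exponent $(1+\theta)/2$ and any smaller radius. If $\lambda\theta>1$, the functions $k_z$ are uniformly Lipschitz, and \eqref{induct} holds with exponent $1$ and any smaller radius.

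Estimate \eqref{induct} is true for $\theta=0$ by \eqref{h:1}. After finitely many steps we therefore reach $\theta=1$ with $s=3/4$. This proves the first assertion.

With $\theta=1$, the functions $k_z$ are bounded in $C^{1,\lambda-1}$ near $0$. Also $|k_z-k_0|\le Cz^\alpha$ there, by \eqref{KN}. Comparing the derivatives with difference quotients of step $t$, we find
\[
|k_z'(0)-k_0'(0)|\le C\big(t^{\lambda-1}+z^\alpha/t\big).
\]
For $0\le z\le h$ take $t=h^{\alpha/\lambda}$. Then $k_z(h)-k_z(0)=hk_0'(0)+O(h^{1+\gamma})$ with $\gamma=\alpha(\lambda-1)/\lambda$. Inserting this in \eqref{flux} proves \eqref{fluxcont}, with $\mathcal I_0=-k_0'(0)$.
\end{proof}

We may now define $E(r)=\int_{D_r}\|\partial_1U\|_H^2\,dx$ for $r\le1/2$.

\begin{lemma}[Hole filling]\label{lem:hole}
There is $\vartheta\in(0,1)$ such that, if $M(1)\le1$, then
\begin{equation}\label{hole}
E(\rho)\le\vartheta E(1/2)+C\rho^\gamma\qquad\text{for }0<\rho\le1/2 .
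\end{equation}
\end{lemma}

\begin{proof}
Since $E(1/2)\le C$, we may assume that $\rho$ is small. Fix $\varphi\in C_0^\infty(Q_{1/4})$ with $0\le\varphi\le1$ and $\varphi=1$ on $Q_{1/8}$. Letting $h\to0$ in \eqref{I} gives $E(\rho)\le C\mathcal I_0$. By \eqref{fluxcont} and \eqref{I} again, for every small $h>0$,
\begin{equation}\label{twostep}
E(\rho)\le Ch^{-2}\int_{D_{1/4}}\|\Delta_hU\|_H^2\,dx+Ch^\gamma .
\end{equation}

Let $f_1$ and $f_2$ be the restrictions of $\|\partial_1U\|_H$ to $D_\rho$ and to $D_{1/2}\setminus D_\rho$, extended by zero. Put $m_hf(x)=h^{-1}\int_0^hf(x+ze_1)\,dz$. Then
\[
h^{-1}\|\Delta_hU\|_H\le m_hf_1+m_hf_2\qquad\text{in }D_{1/4}.
\]
Clearly $\|m_hf_2\|_{L^2}^2\le E(1/2)-E(\rho)$. On each horizontal line $f_1$ is supported in an interval of length $2\rho$, so that
\[
\|m_hf_1\|_{L^2(\R)}^2\le h^{-1}\|f_1\|_{L^1(\R)}^2\le\frac{2\rho}{h}\|f_1\|_{L^2(\R)}^2 .
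\]
Hence $\|m_hf_1\|_{L^2(\R^2)}^2\le C\rho/h$. Taking $h=\sqrt\rho$ in \eqref{twostep}, we obtain
\[
E(\rho)\le C_1\big\{E(1/2)-E(\rho)\big\}+C\rho^{\gamma/2}.
\]
This is \eqref{hole} with $\vartheta=C_1/(1+C_1)$.
\end{proof}

The next lemma recovers the normal direction from the equations. Set
\[
X(\rho)=\|\nabla v-(\nabla v)_{D_\rho}\|_{\uL^p(D_\rho)}+\|\sigma-(\sigma)_{D_\rho}\|_{\uL^{p'}(D_\rho)} .
\]

\begin{lemma}\label{lem:normal}
Let $0<\rho\le1/8$, and suppose that $M(1)\le1$ and $M(\rho)\le1$. Then
\[
X(\rho)\le C\big(\rho+\rho^{-2}E(1/2)^\gamma\big)^\gamma .
\]
\end{lemma}

\begin{proof}
Put $\eta=\rho+\rho^{-2}E(1/2)^{\min\{\alpha,\beta\}/2}$. Since $X(\rho)\le C$, we may assume that $\eta\le1$. By \eqref{KN} with $r=1/4$,
\[
\|\Delta_h\nabla v\|_{\uL^p(D_\rho)}+\|\Delta_h\sigma\|_{\uL^{p'}(D_\rho)}\le C\eta\qquad\text{for }|h|\le2\rho .
\]
Rescale $D_\rho$ to a rectangle $D$ of width $2$. As $M(\rho)\le1$, we can add a constant to the pressure so that $\|\nabla v\|_{L^p(D)}+\|\sigma\|_{L^{p'}(D)}\le C$.

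Fix $\psi\in C_0^\infty(-1,1)$ with integral one, and let
\[
G(x_2)=\int\psi(x_1)\nabla v(x)\,dx_1,\qquad\Sigma(x_2)=\int\psi(x_1)\sigma(x)\,dx_1 .
\]
Then $\|\nabla v-G\|_{L^p(D)}+\|\sigma-\Sigma\|_{L^{p'}(D)}\le C\eta$. Since $\nabla v$ is a gradient and $\dv\sigma=0$,
\[
(Ge_1)'=-\int\psi'(x_1)(\nabla v-G)e_2\,dx_1,\qquad
(\Sigma e_2)'=\int\psi'(x_1)(\sigma-\Sigma)e_1\,dx_1 .
\]
It follows that the first column of $\nabla v$ is within $C\eta$ of a constant in $L^p(D)$. Likewise, the second column of $\sigma$ is within $C\eta$ of a constant in $L^{p'}(D)$.

The left side of \eqref{mono} is a sum of two products, one for each column. Each product thus has one small factor and one bounded factor. Therefore
\[
\int_D\int_D\|U(x)-U(x')\|_H^2\,dx\,dx'\le C\eta .
\]
By \eqref{h:3} on $D\times D$, the fields $e$ and $\hA(e)$ are within $C\eta^{\alpha/2}$ and $C\eta^{\beta/2}$ of constants, in $L^p$ and $L^{p'}$ respectively. The Korn and Ne\v{c}as inequalities finish the proof.
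\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:3}.}
Fix $t_0\in(0,1)$, and let $L=\max\{M(t):t_0\le t\le1\}$. Suppose first that $L\le1$. The energy $E$ is invariant under the scaling $v\mapsto v(r\,\cdot)/r$; this is where the dimension is used. Thus Lemma \ref{lem:hole} gives
\[
E(\rho r)\le\vartheta E(r/2)+C\rho^\gamma\qquad\text{for }t_0\le r\le1 .
\]
Given $t\in[t_0,1]$, put $s=\sqrt{\log(1/t)}$ and $2\rho=\exp(-s)$. We apply the last inequality with $r=(2\rho)^j$ for $0\le j<\lfloor s\rfloor$. Since $(2\rho)^{\lfloor s\rfloor}\ge t$, we get
\[
E(t/2)\le C\big(\vartheta^{\lfloor s\rfloor}+\rho^\gamma\big)\le C\exp(-c_1s).
\]

Next we apply Lemma \ref{lem:normal} in $D_r$, with $\rho=\exp(-c_2s)$ and $r=t/\rho$. For small $t$ we have $\rho\le1/8$ and $r\le\sqrt t$, so that $E(r/2)\le C\exp(-c_1s/2)$. Choosing $c_2=\gamma c_1/8$, we obtain
\begin{equation}\label{osc}
X(t)\le C\omega(t)\qquad\text{for }t_0\le t\le1 ,
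\end{equation}
for a suitable $c$ in the definition of $\omega$. For $t$ bounded below this estimate is trivial.

For general $L$, the scaling \eqref{scale} shows that the two terms of $X(t)$ are at most $CL\omega(t)$ and $CL^{p-1}\omega(t)$. Summing over dyadic scales, we get
\[
M(t)\le M(2^{-k})+CL\sum_{j\ge k}\omega(2^{-j})\qquad\text{for }t_0\le t\le2^{-k}.
\]
The series converges, so we can fix $k$, depending only on $p$ and $\mu$, for which the last term is at most $L/2$. For $t\ge2^{-k}$ we have $M(t)\le CM(1)$. Hence $L\le CM(1)$, uniformly in $t_0$.

Thus, for all $t\in(0,1]$, we have $M(t)\le CM(1)$, and the two terms of $X(t)$ are at most $CM(1)\omega(t)$ and $CM(1)^{p-1}\omega(t)$. Since $a$ is arbitrary, the same bounds hold for rectangles centered at any point of $\overline{D_{1/2}}$. Finally $\sum_{j\ge k}\omega(2^{-j})\le C\omega(2^{-k})^{1/2}$. Campanato's argument now gives the stated continuity, with $c$ replaced by $c/2$.
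\qed

\section{Convergence rates}

We work at unit scale, with $B_r=B(0,r)$ and a small parameter $\eta$. Our assumptions, with a fixed constant $C_0$, are the following.
\begin{itemize}
\item[(H1)] Either $B_1\subset\Omega$, and we put $a=\infty$; or $\Omega\cap B_1=\{x\in B_1:x_2>\Psi(x_1)\}$ with $\Psi(0)=0$ and $|\Psi'|\le C_0\eta^\tau$, and we put $a=0$.
\item[(H2)] The field $w\in W^{1,p}(B_1)$ is solenoidal, vanishes outside $\Omega$, and satisfies \eqref{pde:T} in $\Omega\cap B_1$.
\item[(H3)] $\delta+|\nabla g|+\|\nabla w\|_{L^p(B_1)}\le C_0$ and $|\nabla g-\nabla g(0)|+|f|\le C_0\eta^\tau$.
\item[(H4)] Either $\eps\le\eta$; or $\eps\ge1/\eta$ and \eqref{a:3} holds.
\end{itemize}
In the first case of (H4) let $A_*=A$ and $\eps_*=\eps$. In the second case let $A_*(y,\xi)=A(0,\xi)$ and $\eps_*=\eta$. In both cases $A_*$ satisfies \eqref{a:1} and \eqref{a:2}. In this section the correctors and $\hA$ are those of $A_*$, and $\xi_0=\D g(0)$.

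\begin{thm}\label{thm:rate}
Assume \emph{(H1)--(H4)} with $\eta$ sufficiently small. Then there is a homogenized flow $(v,\sigma)$ in $D_{1/4}$ with $\|\nabla v\|_{L^p(D_{1/4})}\le C$ such that
\begin{equation}\label{rate}
\|w-v\|_{L^p(Q_{1/4})}\le C\eta^\gamma,\qquad
\Big|\int\psi\,(T-\sigma)\,dx\Big|\le C\eta^\gamma\|\psi\|_{C^1}
\end{equation}
for all $\psi\in C_0^1(D_{1/4})$. Here $v$ and $T$ are extended by zero.
\end{thm}

We normalize the pressure so that $\|T\|_{L^{p'}(\Omega\cap B_1)}\le C$. Put
\[
e=\xi_0+\D w,\qquad J=A_*(x/\eps_*,e).
\]
By \eqref{a:1}, (H3) and (H4),
\begin{equation}\label{freeze}
T=J-\pi_\eps I+f_*,\qquad |f_*|\le C\eta^{\gamma_0}(1+|\nabla w|)^{p-1},\qquad\gamma_0=\tau\min\{1,p-1\}.
\end{equation}
Let $t=\eta^{\tau/4}$. For $k=1,2,3$ define $G_k=Q_{1/2-k/16}$ if $a=\infty$, and $G_k=Q_{1/2-k/16}\cap\{x_2>kt\}$ if $a=0$.

The first lemma says that $\nabla w$ is nearly periodic away from the boundary.

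\begin{lemma}\label{lem:per}
There is $\gamma_1\in(0,1)$ such that, for all $z\in\eps_*\Gamma$ with $|z|\le t^2$,
\[
\|\nabla w(\cdot+z)-\nabla w\|_{L^p(G_2)}+\|J(\cdot+z)-J\|_{L^{p'}(G_2)}\le C\eta^{\gamma_1}.
\]
\end{lemma}

\begin{proof}
Write $\Delta f=f(\cdot+z)-f$. Take $0\le\varphi\in C_0^\infty(G_1)$ with $\varphi=1$ on $G_2$ and $|\nabla\varphi|\le C/t$. Both $G_1$ and $G_1+z$ lie in $\Omega\cap B_1$. Testing $\dv\Delta T=0$ with $\varphi\Delta w$ gives
\[
\int\varphi\,\Delta T:\Delta\nabla w=-\int\Delta T:(\Delta w\otimes\nabla\varphi)\le C|z|/t\le Ct .
\]
Since $z$ is a period, \eqref{V} and \eqref{freeze} give $\|\Delta V(e)\|_{L^2(G_2)}^2\le C(t+\eta^{\gamma_0})$. Lemma \ref{lem:holder} then bounds $\Delta e$ and $\Delta J$. Korn's inequality bounds $\Delta\nabla w$, because its mean against a fixed smooth weight is $O(|z|)$.
\end{proof}

Fix an even function $0\le\zeta\in C_0^\infty(B_1)$ with integral one. Let $S_\ell$ be the convolution with $\zeta_\ell=\ell^{-2}\zeta(\cdot/\ell)$, where
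\[
\ell=\eps_*\eta^{-\gamma_1/4}.
\]
Note that $\ell\le\eta^{3/4}$, which is much smaller than $t^2=\eta^{\tau/2}$.

\begin{lemma}\label{lem:law}
We have $\|S_\ell J-\hA(S_\ell e)\|_{L^{p'}(G_3)}\le C\eta^\gamma$.
\end{lemma}

\begin{proof}
We first show that $w$ is nearly affine at scale $\ell$. Let $\bar w(x)$ be the mean of $w$ over $x+\eps_*Y$. The derivative of $\nabla\bar w$ in the direction of an edge $b$ of $Y$ is $\eps_*^{-1}$ times an average of translates of $\nabla w(\cdot+\eps_*b)-\nabla w$. By Lemma \ref{lem:per}, on the $\ell$-neighborhood of $G_3$ we have
\[
\|\nabla^2\bar w\|_{L^p}\le C\eta^{\gamma_1}/\eps_*,\qquad\|w-\bar w\|_{L^p}\le C\eps_* .
\]
For $x\in G_3$ put
\[
P_x(y)=S_\ell w(x)+S_\ell\nabla w(x)(y-x),\qquad \Theta(x)=\ell^{-1}\|w-P_x\|_{\uL^p(B(x,\ell))}.
\]
The map $w\mapsto P_x$ is bounded on $L^p(B(x,\ell))$ and fixes affine functions. By Poincar\'e's inequality,
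\[
\Theta(x)\le C\ell^{-1}\|w-\bar w\|_{\uL^p(B(x,\ell))}+C\ell\|\nabla^2\bar w\|_{\uL^p(B(x,\ell))}.
\]
Hence
\begin{equation}\label{affine}
\|\Theta\|_{L^p(G_3)}\le C\big(\eps_*/\ell+\eta^{\gamma_1}\ell/\eps_*\big)\le C\eta^{\gamma_1/4}.
\end{equation}

Now fix $x\in G_3$ and let $\xi=S_\ell e(x)$. Let $N(x)^p$ be the mean of $1+|\nabla w|^p+|T|^{p'}$ over $B(x,\ell)$. Then $|\xi|\le CN(x)$ and $\|N\|_{L^p(G_3)}\le C$. The field
\[
Z(y)=w(y)-P_x(y)-\eps_*\chi_\xi(y/\eps_*)
\]
is solenoidal, and $\D Z=e-\Phi_\xi(\cdot/\eps_*)$. We test the equation $\dv\big(T-\sigma_\xi(\cdot/\eps_*)\big)=0$ with $\zeta_\ell(x-\cdot)Z$. By \eqref{V}, \eqref{h:1} and \eqref{freeze},
\[
\int\zeta_\ell(x-y)\big|V(e(y))-V(\Phi_\xi(y/\eps_*))\big|^2dy
\le CN(x)^{p-1}\Theta(x)+C\big(\eps_*/\ell+\eta^{\gamma_0}\big)N(x)^p .
\]
By \eqref{affine}, the integral of the right side over $G_3$ is at most $C\eta^\gamma$.

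Apply Lemma \ref{lem:holder} with the measure $\zeta_\ell(x-y)\,dy\,dx$, and then Jensen's inequality in $y$. This shows that $S_\ell J$ is within $C\eta^\gamma$, in $L^{p'}(G_3)$, of the function
\[
x\mapsto\int\zeta_\ell(x-y)A_*\big(y/\eps_*,\Phi_{S_\ell e(x)}(y/\eps_*)\big)\,dy .
\]
The second factor in this integral is periodic in $y$, with mean $\hA(S_\ell e(x))$. The oscillation of $\zeta_\ell$ on a cell is at most $C\eps_*\ell^{-3}$. So the integral differs from that mean by at most $C(\eps_*/\ell)N(x)^{p-1}$, and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:rate}.}
If $a=\infty$, let $z_0=0$. If $a=0$, choose $z_0\in\eps_*\Gamma$ with $|z_0-(0,t^2/3)|\le\eps_*$. We shift the velocity and the stress in opposite directions:
\[
\tilde w=S_\ell w(\cdot-z_0),\qquad\tilde T=S_\ell T(\cdot+z_0).
\]
Both $\ell$ and $\sup|\Psi|$ are much smaller than $t^2$. Therefore $\dv\tilde T=0$ in $D_{1/4}$, and when $a=0$ the solenoidal field $\tilde w$ vanishes on $Q_{1/4}\cap\{x_2\le0\}$. By \eqref{freeze},
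\[
\tilde T=\hA(\xi_0+\D\tilde w)-\tilde\pi I+\tilde f,\qquad
\tilde f=S_\ell(J+f_*)(\cdot+z_0)-\hA\big(S_\ell e(\cdot-z_0)\big),
\]
where $\tilde\pi=S_\ell\pi_\eps(\cdot+z_0)$.

We claim that $\|\tilde f\|_{L^{p'}(D_{1/4})}\le C\eta^\gamma$. If $a=\infty$, this follows from Lemma \ref{lem:law} and \eqref{freeze}. If $a=0$, the same bound on the set $\{x_2>4t\}$ follows by using in addition Lemma \ref{lem:per} with $z=2z_0$. Moreover, \eqref{meyers} and \eqref{h:1} show that $\tilde f$ is bounded in $L^{p_1/(p-1)}(D_{1/4})$, and $p_1/(p-1)>p'$. So its $L^{p'}$ norm on the strip $\{0<x_2\le4t\}$ is at most $Ct^\gamma$. This proves the claim.

By Lemma \ref{lem:hom} and the Browder--Minty theorem, there is a solution $(v,\sigma)$ of \eqref{pde:hom} in $D_{1/4}$ with $v-\tilde w\in W^{1,p}_0(D_{1/4})$. It is a homogenized flow, and the energy estimate gives $\|\nabla v\|_{L^p}\le C$. Test $\dv(\sigma-\tilde T)=0$ with $v-\tilde w$. By \eqref{h:2},
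\[
\|\V(\xi_0+\D v)-\V(\xi_0+\D\tilde w)\|_{L^2(D_{1/4})}^2\le C\|\tilde f\|_{L^{p'}(D_{1/4})}\le C\eta^\gamma .
\]
We now use \eqref{h:3} and the Korn, Poincar\'e and Ne\v{c}as inequalities. After adding a constant to the pressure of $v$, we get
\[
\|v-\tilde w\|_{W^{1,p}(D_{1/4})}+\|\sigma-\tilde T\|_{L^{p'}(D_{1/4})}\le C\eta^\gamma .
\]
Finally, $\|\tilde w-w\|_{L^p(Q_{1/4})}\le Ct^2$ and $|\int\psi(\tilde T-T)|\le Ct^2\|\psi\|_{C^1}$. This proves \eqref{rate}.
\qed

\section{Lipschitz estimates on the velocity and $L^\infty$ estimates on the pressure}

We return to the setting of Theorem \ref{thm:2}, with $w$ and $T$ as in \eqref{pde:T}. We may assume that $K>0$, since $K$ may be replaced by any larger number. Write $\pi=\pi_\eps$ and
\[
M(r)=K+\|\nabla w\|_{\uL^p(B(x_0,r))}.
\]
By the Ne\v{c}as inequality, $\|T+(\pi)_{\Omega_r}I\|_{\uL^{p'}(\Omega_r)}\le CM(r)^{p-1}$. For $r'\le r$ we therefore have the crude bounds
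\begin{equation}\label{crude}
M(r')\le C(r/r')^2M(r),\qquad|(\pi)_{\Omega_{r'}}-(\pi)_{\Omega_r}|\le C(r/r')^2M(r)^{p-1}.
\end{equation}
The main step is to remove the factor $(r/r')^2$ on a range of scales which does not cross $\eps$ or the distance to the boundary.

\begin{thm}\label{thm:iter}
Let $0<r_1\le r_2\le R$, and suppose that $x_0\in\partial\Omega$ or $B(x_0,r_2)\subset\Omega$. Suppose also that either $\eps\le r_1$, or $\eps\ge r_2$ and \eqref{a:3} holds. Then
\begin{equation}\label{iter}
M(r_1)\le CM(r_2),\qquad|(\pi)_{\Omega_{r_1}}-(\pi)_{\Omega_{r_2}}|\le CM(r_2)^{p-1}.
\end{equation}
\end{thm}

Choose coordinates with $x_0=0$ and, if $x_0\in\partial\Omega$, with inner normal $e_2$ at $x_0$. Fix $\psi\in C_0^\infty(B(e_2/2,1/8))$ with integral one. The function $\psi_r=r^{-2}\psi(\cdot/r)$ is supported in $\Omega_r$. Put
\[
G(r)=\int\psi_r\nabla w\,dx,\qquad P(r)=\int\psi_rT\,dx .
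\]
For $r'\le r$,
\begin{equation}\label{crude2}
|G(r')|\le C(r/r')^2M(r),\qquad|P(r')+(\pi)_{\Omega_r}I|\le C(r/r')^2M(r)^{p-1}.
\end{equation}

\begin{lemma}\label{lem:step}
There are $b\in(0,1/8)$ and $L_*>1$ with the following property. Under the assumptions of Theorem \ref{thm:iter}, let $r\in[r_1,r_2]$, and set
\[
\eta=\max\{r_1/r,\,r/r_2\},\qquad L=\log(1/\eta).
\]
If $L\ge L_*$, then for all $\rho,\rho'\in[\eta^{4b},\eta^b]$,
\begin{gather}
|G(\rho r)-G(\rho'r)|\le\frac{CM(r)}{L},\qquad|P(\rho r)-P(\rho'r)|\le\frac{CM(r)^{p-1}}{L},\label{step:1}\\
M(\rho r)\le C\Big\{K+|G(\rho r)|+\frac{M(r)}{L}\Big\}.\label{step:2}
\end{gather}
\end{lemma}

\begin{proof}
Apply the scaling \eqref{scale} with $M=M(r)$. Since $r\le r/r_2\le\eta$, the rescaled problem satisfies (H1)--(H3). Its period is $\eps/r$, so it also satisfies (H4). We keep the same letters for the rescaled quantities, so that now $r=M(r)=1$.

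Let $(v,\sigma)$ and $\gamma$ be given by Theorem \ref{thm:rate}, and take $b=\gamma/24$. For $\rho\in[\eta^{4b},\eta^b]$ we have $\rho^{-3}\eta^\gamma\le\eta^{\gamma/2}\le C/L$. By \eqref{rate},
\[
\Big|G(\rho)-\int\psi_\rho\nabla v\Big|+\Big|P(\rho)-\int\psi_\rho\sigma\Big|+\rho^{-1}\|w-v\|_{\uL^p(B_{2\rho})}\le\frac CL .
\]
By Theorem \ref{thm:3},
\[
|\nabla v-\nabla v(0)|+|\sigma-\sigma(0)|\le C\omega(C\eta^b)\le\frac CL\qquad\text{in }D_{2\rho}.
\]
Hence $|G(\rho)-\nabla v(0)|+|P(\rho)-\sigma(0)|\le C/L$, which proves \eqref{step:1}.

Next, note that $v(0)=0$ in the boundary case. In both cases $|v-v(0)|\le C\rho(|G(\rho)|+1/L)$ in $B_{2\rho}$. So \eqref{step:2} follows from \eqref{cacc} with $w_0=v(0)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:iter}.}
Let $\Lambda=\log(r_2/r_1)$. For $s\in[0,\Lambda]$ put $L(s)=\min\{s,\Lambda-s\}$. This is the number $L$ of Lemma \ref{lem:step} at the scale $r=r_2\exp(-s)$. Let $L_0\ge L_*$ be a constant to be chosen. If $\Lambda\le2L_0$, then \eqref{iter} follows from \eqref{crude}. Otherwise define
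\[
s_0=L_0,\qquad s_{j+1}=s_j+bL_j,\qquad L_j=L(s_j),
\]
and stop at the first index $n$ with $L_n<L_0$. Then $n\ge1$ and $\Lambda-L_0<s_n<\Lambda$.

The numbers $L_j$ increase by the factor $1+b$ as long as $s_j$ stays below $\Lambda/2$. Once $s_j$ has passed $\Lambda/2$, they decrease by the factor $1-b$. Hence
\begin{equation}\label{sum}
\sum_{j<n}\frac1{L_j}\le\frac C{L_0},
\end{equation}
with $C$ independent of $\Lambda$ and $L_0$.

Let $M_j,G_j,P_j$ be the values of $M,G,P$ at the scale $r_2\exp(-s_j)$. Since $L_{j+1}\le(1+b)L_j$, both $s_{j+1}$ and $s_{j+2}$ lie in $[s_j+bL_j,\,s_j+4bL_j]$. So Lemma \ref{lem:step} gives, for $j\le n-2$,
\[
|G_{j+2}-G_{j+1}|\le\frac{CM_j}{L_j},\qquad|P_{j+2}-P_{j+1}|\le\frac{CM_j^{p-1}}{L_j},
\]
and for $j\le n-1$,
\[
M_{j+1}\le C\Big\{K+|G_{j+1}|+\frac{M_j}{L_j}\Big\}.
\]
Put $M_*=\max_{0\le j\le n}M_j$. Summing and using \eqref{sum}, we find
\[
M_*\le M_0+C\big(K+|G_1|\big)+\frac{C}{L_0}M_*,\qquad|P_n-P_1|\le CM_*^{p-1}.
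\]
Now fix $L_0$ so that $C/L_0\le1/2$. Since $s_1\le2L_0$, estimates \eqref{crude} and \eqref{crude2} give $M_0+|G_1|\le CM(r_2)$. Therefore $M_*\le CM(r_2)$.

The scales $r_2\exp(-s_1)$ and $r_2\exp(-s_n)$ are comparable to $r_2$ and $r_1$ respectively. By \eqref{crude} and \eqref{crude2} once more, $M(r_1)\le CM_*$ and
\[
|P_1+(\pi)_{\Omega_{r_2}}I|+|P_n+(\pi)_{\Omega_{r_1}}I|\le CM(r_2)^{p-1}.
\]
Together with the bound for $P_n-P_1$, this proves \eqref{iter}.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:2}.}
Since $|\nabla u_\eps-\nabla w|\le K$ in $\Omega_R$, it suffices to prove \eqref{iter} with $r_1=r$ and $r_2=R$. Inequalities of this form can be chained. They hold for any two nested sets of the form $\Omega\cap B$ with comparable radii, by the argument for \eqref{crude}.

If $x_0\in\partial\Omega$ or $B(x_0,R)\subset\Omega$, we apply Theorem \ref{thm:iter}. When $r<\eps<R$, which requires \eqref{a:3}, we apply it twice, on $[r,\eps]$ and on $[\eps,R]$.

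In the remaining case let $d=\operatorname{dist}(x_0,\partial\Omega)\in(0,R)$, and let $\bar x$ be a nearest boundary point. Put $r'=\max\{r,d\}$. If $r'\ge R/8$, we pass from $R$ to $r'$ by \eqref{crude}. If $r'<R/8$, then
\[
B(x_0,r')\subset B(\bar x,2r')\subset B(\bar x,R/2)\subset B(x_0,R),
\]
and we pass from $R$ to $r'$ by the boundary case at $\bar x$. Finally, if $r<d$, we pass from $r'=d$ to $r$ by the interior case at $x_0$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:1}.}
Test $(\mathrm{D}_\eps)$ with $u_\eps-g$, and use the Korn and Ne\v{c}as inequalities in $\Omega$. This gives
\[
\|\nabla u_\eps\|_{L^p(\Omega)}+\|\pi_\eps-(\pi_\eps)_\Omega\|_{L^{p'}(\Omega)}^{1/(p-1)}\le CK .
\]
Apply Theorem \ref{thm:2} with $R=R_0$ at a Lebesgue point $x_0$ of $\nabla u_\eps$ and $\pi_\eps$, and let $r\to0$. This yields \eqref{pri:1}.
\qed

\end{document}
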